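\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\C}{\mathcal C}
\newcommand{\F}{\mathfrak F}
\newcommand{\G}{\mathfrak G}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Di}{\Diamond}
\newcommand{\mo}{\vDash}
\newcommand{\mvf}{\upvarphi}
\newcommand{\mpsi}{\uppsi}
\newcommand{\pv}[1]{\mathsf{#1}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\MTh}{\mathrm{MTh}}
\newcommand{\MLog}{\mathrm{MLog}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\Sf}{\mathrm{S4}}
\newcommand{\Sft}{\mathrm{S4.2.1}}
\newcommand{\Grz}{\mathrm{Grz}}

\title{On modal logics of submodels in arbitrary signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

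\begin{document}
\maketitle
\sloppy

\begin{abstract}
Given a signature and a model-theoretic language, we study the modal logic in which ``possibly'' means ``in some submodel''. Saveliev and Shapirovsky proved that it is $\Sf$ or $\Sft$ when the signature has a functional symbol of arity at least two. We classify all the remaining signatures. In first- or second-order language, the logic is either one of $\Sf$, $\Sft$, $\Grz.2$, $\Grz.3$, or undecidable and not finitely axiomatizable. The only exception is a single unary predicate, with or without constants, whose logic we prove decidable. We also show that the logic of $(\omega^d,\ge)$ is decidable iff $d\le2$, and that groups and monoids have the logic $\Sft$.

\medskip\noindent
Keywords: \textit{modal logic, logic of submodels, logic of subgroups, Medvedev logic, products of chains, undecidability, finite axiomatizability}
\end{abstract}

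\section*{Introduction}

We study the propositional laws of the modality ``true in some submodel''. Modalities given by relations between structures have been investigated for forcing extensions \cite{HL,HLL}, for extensions of first-order models \cite{HW}, and for extensions of groups \cite{BBL,Wol}. A general framework is due to Saveliev and Shapirovsky \cite{SS20}; expressibility of the submodel modality is studied further in \cite{PS}.

The main completeness theorem of \cite{SS20} concerns signatures with a functional symbol of arity $\ge2$. Their logic of submodels is $\Sf$ in the absence of constants and $\Sft$ otherwise. For a unary function together with a constant, the same paper obtains $\Sft$ in sufficiently strong languages and leaves the first- and second-order cases open. It also asks about groups, monoids, and semigroups. For unary predicates it announces a description by products of chains, with no known axiomatization; these products are the subject of \cite{SS22}. They are closely related to Medvedev's logic, which was recently proved undecidable by Almeida and Knudstorp \cite{AK} and by Pawlowski \cite{Paw}.

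\smallskip
We remove the assumption on the signature. The outcome is Table~\ref{tab}, in which a signature belongs to the first row that applies to it. With the one exception shown, the entries hold in every language $L$.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r p{4.5cm} p{3.2cm} p{3.5cm}}
\hline
&Symbols other than constants&No constants&Some constant\\
\hline
1&a function of arity $\ge2$ \cite{SS20}&$\Sf$&$\Sft$\\
2&a unary function, or a predicate of arity $\ge2$&undecidable, n.f.a.&$\Sft$\\
3&infinitely many unary predicates&undecidable, n.f.a.&$\Grz.2$ if $L$ is finitary;\newline $\Sft$ if $L\supseteq L_{\omega_1,\omega}$\\
4&at least two unary predicates&not r.e.&not r.e.\\
5&one unary predicate&decidable&decidable\\
6&none&$\Grz.3$&$\Grz.3$\\
\hline
\end{tabular}
\caption{Logics of submodels (n.f.a.: not finitely axiomatizable; r.e.: recursively enumerable).}\label{tab}
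\end{table}

In Section~\ref{sec:const} we prove the completeness results for $\Sft$, including those for groups and monoids. Section~\ref{sec:mon} treats unary predicates. Its main step is a reduction of the word problem for groups to the logic of $(\omega^3,\ge)$. In Section~\ref{sec:noconst} we obtain the negative results for signatures without constants. For instance, the logic of one binary relation turns out to be undecidable, although adding a constant makes it $\Sft$. The results are collected in Section~\ref{sec:class}.

\section{Preliminaries}

\paragraph{Languages and submodels}
Models are nonempty. Functional and predicate symbols have positive arity, and constants are counted separately. As in \cite{SS20}, a language $L$ includes the first-order language $L_{\omega,\omega}$ with equality, and its satisfaction relation respects isomorphisms. We call $L$ \emph{finitary} if the truth of each sentence depends only on the isomorphism type of the reduct to finitely many symbols. First- and second-order languages are finitary.

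Let $L_\Di$ be the closure of the set of $L$-sentences under Boolean connectives and $\Di$, where $\A\mo\Di\varphi$ iff some submodel of $\A$ satisfies $\varphi$. For a class $\C$ closed under submodels, $\MTh^L(\C)$ is the set of modal formulas all of whose substitution instances in $L_\Di$ hold throughout $\C$. This is the normal logic $\MTh^L(\C,\sqsupseteq)$ of \cite[Section 4]{SS20}. For the class of all models of a signature $\Omega$ we write $\MTh^L(\Omega)$.

Let $\Sub(\A)$ be the Kripke frame of submodels of $\A$, in which every model sees its submodels. A subset of $\Sub(\A)$ is \emph{definable} if an $L_\Di$-sentence defines it. Thus $\mvf\notin\MTh^L(\C)$ iff $\mvf$ is refuted in some $\Sub(\A)$, $\A\in\C$, under a definable valuation. Definable sets are closed under isomorphism. For finite $\A$ the converse holds too, because first-order sentences distinguish non-isomorphic finite models.

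\begin{theorem}[{\cite[Sections 3 and 4]{SS20}}]\label{thm:SS}
The logic $\MTh^L(\C)$ includes $\Sf$, and it includes $\Sft$ if the signature has a constant. If $\Omega$ has a functional symbol of arity $\ge2$, then $\MTh^L(\Omega)$ is $\Sf$ when $\Omega$ has no constants, and $\Sft$ otherwise.
\end{theorem}

\paragraph{Modal logic}
We write $\MLog(\F)$ for the logic of a Kripke frame $\F$. A point of a preorder is \emph{last} if every point sees it. The following facts are standard \cite{CZ}. The logic $\Sft=\Sf+(\Box\Di\pv p\leftrightarrow\Di\Box\pv p)$ is the logic of finite rooted preorders with a unique last point. Further, $\Grz.2$ is the logic of finite rooted posets with a last point, and $\Grz.3$ is the logic of finite chains. These logics and $\Sf$ are decidable and finitely axiomatizable. Every finite rooted preorder $\F$ has a \emph{Jankov--Fine formula}, which is refuted in a preorder iff some point-generated subframe of the latter has a p-morphism onto $\F$.

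Throughout, $e_1,e_2,\dots$ are the unit vectors, and tuples are compared coordinatewise.

\section{Signatures with constants}\label{sec:const}

\paragraph{Buttons and dials}
We use the method of control statements \cite{HL,HLL}, in a version where the dial is allowed to stop working.

Let $\F$ be a finite rooted preorder with a unique last point $t$ and clusters $C_0,\dots,C_{n-1}$, each of size $\le k$. Enumerate each cluster by the numbers $j<k$, allowing repetitions. For $J\subseteq n$ and $j<k$, consider the root cluster together with all $C_i$, $i\notin J$. If these form a chain, let $f(J,j)$ be the $j$th point of its last member; otherwise let $f(J,j)=t$. Then $f(n,j)$ is a root, and
\begin{equation}\label{eq:f}
\text{the points seen by $f(J,j)$ are exactly the $f(J',j')$ with $J'\subseteq J$, $j'<k$.}
\end{equation}
Indeed, $f$ is clearly monotone, and a point of $C_i$ seen by $f(J,j)$ has the form $f(J\setminus\{i\},j')$.

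Given $L$-sentences $\beta_i$ $(i<n)$, $\delta_j$ $(j<k)$, and $\lambda$, put $I(\B)=\{i:\B\mo\beta_i\}$. Let $j(\B)$ be the least $j$ with $\B\mo\delta_j$, or $0$ if there is none. Call $\B$ \emph{live} if $\B\mo\Di\lambda$.

\begin{lemma}\label{lem:control}
Suppose that $\A\in\C$ is live, $I(\A)=n$, and for every submodel $\B$ of $\A$:
\begin{enumerate}
\item[(a)] $I(\B')\subseteq I(\B)$ for all submodels $\B'$ of $\B$;
\item[(b)] if $\B$ is live, $J\subseteq I(\B)$, and $j<k$, then $\B$ has a live submodel $\B'$ with $I(\B')=J$ and $j(\B')=j$.
\end{enumerate}
Then $\MTh^L(\C)\subseteq\MLog(\F)$.
\end{lemma}

\begin{proof}
Send each live $\B$ to $f(I(\B),j(\B))$, and every other $\B$ to $t$. A model with a live submodel is live. So by (\ref{eq:f}), (a), and (b), this is a p-morphism of $\Sub(\A)$ onto $\F$. Its fibres are definable.
\end{proof}

To obtain $\MTh^L(\C)\subseteq\Sft$, it therefore suffices to meet the hypothesis of the lemma for all $n,k\ge1$.

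\paragraph{Axiomatization}

\begin{theorem}\label{thm:const}
Let $\Omega$ contain a constant and either a functional symbol or a predicate symbol of arity $\ge2$. Then $\MTh^L(\Omega)=\Sft$ for every $L$.
\end{theorem}

\begin{proof}
Soundness is part of Theorem~\ref{thm:SS}. Fix $n,k$ and put $N=k+1$. Let $R$ be the graph of a unary function with the following components: a fixed point $o$; a cycle of length $i+2$ for each $i<n$; and a \emph{comb}, with edges
\[
a_m\to a_{m+1}\quad(m\ge0),\qquad b_m\to a_{mN}\quad(m\ge1).
\]
Interpret all constants by $o$. Use one symbol of $\Omega$ to represent the function or the relation $R$, ignoring surplus arguments. Interpret the other functional symbols by first projections and the other predicates by the empty set. The submodels of the resulting $\A$ are the sets containing $o$, subject to closure under $R$ if a functional symbol was used. The argument is the same in both cases.

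Call an element of a submodel \emph{branching} if it has two $R$-predecessors there. Only the $a_{mN}$ can be branching. Take the following first-order sentences.
\begin{itemize}
\item[$\beta_i$:] there is an $R$-cycle on $i+2$ distinct elements;
\item[$\lambda$:] there is a branching element, and from every branching element an $R$-path of length $N$ leads to a branching element;
\item[$\delta_j$:] from some element without predecessors, an $R$-path of length $j+2$ leads to a branching element.
\end{itemize}
Condition (a) is clear. A submodel satisfying $\lambda$ contains all but finitely many elements of the comb. Hence a live $\B$ includes $\{a_m:m\ge s\}\cup\{b_m:mN>s\}$ for all large $s$. Let $\B'$ consist of this set, the point $o$, and the cycles with indices in a given $J\subseteq I(\B)$. Then $\B'\mo\lambda$ and $I(\B')=J$.

The elements of $\B'$ without predecessors are $a_s$ and the $b_m$. The path of length $j+2$ from $b_m$ ends at $a_{mN+j+1}$, which is not branching since $0<j+1<N$. So $\B'\mo\delta_j$ iff $N$ divides $s+j+2$. A suitable choice of $s$ gives (b).
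\end{proof}

We regard groups in the signature $(\cdot,{}^{-1},1)$ and monoids in the signature $(\cdot,1)$.

\begin{theorem}\label{thm:groups}
If $\C$ is the class of groups or the class of monoids, then $\MTh^L(\C)=\Sft$ for every $L$.
\end{theorem}

\begin{proof}
Soundness is again part of Theorem~\ref{thm:SS}. Let $W_r$ be the free product of $r$ groups of order two. It has exactly $r$ conjugacy classes of involutions and no other nontrivial elements of finite order. If $x,y,z$ are the generators of $W_3$, then the elements $(xy)^lz(xy)^{-l}$, $l<r$, generate a copy of $W_r$. By the Kurosh theorem \cite[Chapter 11]{Rot}, every subgroup of $W_3$ is a free product of a free group and groups of order two. So a subgroup with at least three conjugacy classes of involutions includes a copy of $W_3$, and hence of every $W_r$.

Take distinct odd primes $p_i$ and put $\A=W_3\times\prod_{i<n}\Z_{p_i}$. Let $\beta_i$ say that there is an element of order $p_i$. Let $\lambda$ say that there are at least three classes of involutions under conjugation by invertible elements, and $\delta_j$ that there are exactly $j+3$.

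Suppose that a submonoid satisfies $\lambda$. Its involutions lie in $W_3$, and the submonoid they generate is a group with at least three classes of involutions. Thus a live $\B$ includes a copy of $W_{j+3}$ lying in the factor $W_3$. It also includes the factor $\Z_{p_i}$ for each $i\in I(\B)$. The subgroup $W_{j+3}\times\prod_{i\in J}\Z_{p_i}$ witnesses (b), and (a) is clear.
\end{proof}

\section{Monadic signatures}\label{sec:mon}

\paragraph{Grids}
Put $\G_d=(\omega^d,\ge)$, and let $\G_d^-$ be $\G_d$ without the zero vector. The next description was announced for strong languages in \cite[Section 5]{SS20}; see also \cite{SS22}. We claim no novelty for it, or for the occurrence of $\Grz.2$ and $\Grz.3$ below, but include the short proofs.

\begin{proposition}\label{prop:grid}
Let $\Omega$ consist of $m<\omega$ unary predicates and any number of constants, and let $d=2^m$. For every $L$, the logic $\MTh^L(\Omega)$ is $\MLog(\G_d)$ if $\Omega$ has a constant, and $\MLog(\G_d^-)$ otherwise.
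\end{proposition}

\begin{proof}
The predicates divide the elements of a model $\A$ into $d$ types. For a submodel $\B$, let $v(\B)$ be the tuple of cardinals counting the elements of each type that are not named by constants. Then $v$ is a p-morphism of $\Sub(\A)$ onto the frame $Q$ of all tuples of cardinals below $v(\A)$, ordered by $\ge$, with zero omitted if there are no constants. Submodels with the same value of $v$ are isomorphic. So a formula outside $\MTh^L(\Omega)$ is refuted at a point $x$ of some such $Q$.

A finite product of well-orders has no infinite antichains. Hence each subformula is true at only finitely many $\le$-minimal points of its truth set. Let $S_i$ consist of $0$ and the $i$th coordinates of $x$ and of these points. Restriction to $Q\cap\prod_iS_i$ retains witnesses for all diamonds, so it preserves the truth of subformulas. This finite frame is isomorphic to a generated subframe of $\G_d$, respectively $\G_d^-$.

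Conversely, every point-generated subframe of the grid is the frame $Q$ of a finite $\A$. The fibres of $v$ are then definable.
\end{proof}

In particular, $m=0$ gives $\Grz.3$.

\begin{proposition}\label{prop:inf}
Let $\Omega$ consist of infinitely many unary predicates and at least one constant. Then $\Sft\subseteq\MTh^L(\Omega)\subseteq\Grz.2$. The first inclusion is an equality if $L\supseteq L_{\omega_1,\omega}$, and the second if $L$ is finitary.
\end{proposition}

\begin{proof}
The first inclusion is part of Theorem~\ref{thm:SS}. Let $\A$ consist of a point named by all constants and points $a_m$, $m<\omega$. Let $P_m$ hold only at $a_m$, with any other predicates empty. Put $\beta_i=\exists x\,P_i(x)$. Lemma~\ref{lem:control} with $k=1$ and $\lambda=\top$ gives the second inclusion.

In $L_{\omega_1,\omega}$, let $\lambda$ say that all but finitely many $P_m$ are nonempty. Let $\delta_j$ say that the least $m\ge n$ with $P_m$ nonempty is congruent to $j$ modulo $k$. The lemma now applies for every $k$.

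If $L$ is finitary, a substitution instance depends on only finitely many predicates. Applying the proof of Proposition~\ref{prop:grid} to these predicates, we see that every formula outside $\MTh^L(\Omega)$ is refuted in some $\G_d$. These frames validate $\Grz.2$.
\end{proof}

\paragraph{Dimension two}
The following result is akin to the decidability of the reflexive subinterval logic of finite linear orders, due to Montanari, Pratt-Hartmann, and Sala \cite{MPS}.

\begin{theorem}\label{thm:two}
The logics of $\G_2$ and $\G_2^-$ are decidable.
\end{theorem}

\begin{proof}
Let $\Theta$ be the set of subformulas of $\mvf$. Given $E\subseteq\Theta$ and truth values for the variables, evaluate $\Theta$ by the Boolean rules and the rule that $\Di\mpsi$ is true iff $\mpsi\in E$ or $\mpsi$ is true. Write $E\leadsto D$ if, for some values of the variables, $D$ is the union of $E$ and the set of true subformulas. Using the same values, we see that $E\leadsto D$ implies $D\leadsto D$.

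Call an array $(D_{ij})_{i\le a,\,j\le b}$ with $a\ge1$ \emph{correct} if always
\[
D_{i-1,j}\cup D_{i,j-1}\leadsto D_{ij},
\]
where missing entries are empty. For $\G_2^-$, replace the condition at $(0,0)$ by $D_{00}=\emptyset$. Correct arrays are exactly those obtained from valuations by putting $D_{ij}=\{\mpsi\in\Theta:(i,j)\mo\Di\mpsi\}$. So $\mvf$ is satisfiable iff it occurs in a correct array. Rows and columns of such arrays increase. Duplicating a column with index $i\ge1$ preserves correctness, since $D_{ij}\leadsto D_{ij}$; so does deleting such a duplicate.

The \emph{shape} of an increasing row is its first entry together with the set of its other entries. Write $\sigma\to\tau$ if there are increasing rows of equal length and of shapes $\sigma,\tau$ such that the second satisfies the displayed condition over the first. After deleting duplicate columns, such rows have length at most $2|\Theta|+2$. Hence this finite graph is computable, as is the set of shapes of correct one-row arrays, which we call \emph{initial}.

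The rows of a correct array give a path starting at an initial shape. Conversely, suppose that a correct array ends with a row of shape $\sigma$, and $\sigma\to\tau$. Duplicate columns, both in the array and in the pair witnessing $\sigma\to\tau$, until the two rows of shape $\sigma$ coincide. We can then append a row of shape $\tau$. Thus $\mvf$ is satisfiable iff it occurs in a shape reachable from an initial one.
\end{proof}

\paragraph{Higher dimensions}
The boundary of a three-dimensional staircase is a disc, a picture familiar from monomial ideals \cite[Chapter 3]{MS}. We make a modal formula describe a map from this disc to a given complex.

\begin{theorem}\label{thm:three}
For $d\ge3$, the logics of $\G_d$ and $\G_d^-$ are not recursively enumerable.
\end{theorem}

\begin{proof}
Point-generated subframes are finite, so the complements of these logics are recursively enumerable. It suffices to prove undecidability.

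By the Novikov--Boone theorem \cite[Chapter 12]{Rot}, some finite connected simplicial complex has a fundamental group with undecidable word problem. After barycentric subdivision, it is the clique complex $|\Gamma|$ of a finite graph $\Gamma$. We regard each vertex as adjacent to itself, and fix a vertex $*$. It is undecidable whether a walk $\gamma=(\gamma_0,\dots,\gamma_m)$ with $\gamma_0=\gamma_m=*$ and $m\ge1$ is contractible in $|\Gamma|$.

Given $\gamma$, a \emph{label} is a tuple $\ell=(g_\ell,S_\ell,k_\ell,c_\ell)$ with $g_\ell\in\Gamma$, $S_\ell\subseteq\{1,2,3\}$, $0\le k_\ell\le m$, and $c_\ell\in\Z_3$, such that:
\begin{itemize}
\item $g_\ell=*$ if $1\in S_\ell$ or $2\in S_\ell$, and $g_\ell=\gamma_{k_\ell}$ if $3\in S_\ell$;
\item $k_\ell=0$ if $1,3\in S_\ell$, and $k_\ell=m$ if $2,3\in S_\ell$.
\end{itemize}
Labels $\ell,\ell'$ are \emph{compatible} if $g_\ell,g_{\ell'}$ are adjacent and, in case $3\in S_\ell\cap S_{\ell'}$, also $|k_\ell-k_{\ell'}|\le1$. A \emph{triangle} is a set of three distinct pairwise compatible labels such that each $j\in\{1,2,3\}$ belongs to $S_\ell$ for none or exactly two of them.

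Take variables $\pv v_1,\dots,\pv v_d$ and $\pv p_\ell$. Put $\pv V=\bigwedge_j\Di\pv v_j$, and for a triangle $\tau$ put $[\tau]=\bigwedge_{\ell\in\tau}\Di\pv p_\ell\wedge\bigwedge_{\ell\notin\tau}\neg\Di\pv p_\ell$. Let $\mvf_\gamma$ be $\pv V\wedge\Box\mpsi$, where $\mpsi$ is the conjunction of
\begin{align}
&\textstyle\pv V\to\Di\bigl(\neg\Di\pv v_j\wedge\bigwedge_{i\ne j}\Di\pv v_i\bigr)&&(1\le j\le d),\tag{A1}\\
&\textstyle\pv V\to\bigvee_{\ell:\,j\in S_\ell}\Di\pv p_\ell&&(1\le j\le3),\tag{A2}\\
&\textstyle\pv p_\ell\to\bigwedge_{j\in S_\ell\text{ or }j>3}\Di\pv v_j\wedge\bigwedge_{\ell'\ne\ell}\neg\Di\pv p_{\ell'}&&(\text{all }\ell),\tag{A3}\\
&\textstyle\Di\pv p_\ell\wedge\Di\pv p_{\ell'}\to\Di\bigvee_\tau[\tau]&&(\ell\ne\ell').\tag{A4}
\end{align}

\begin{lemma}
If $\gamma$ is contractible, then $\mvf_\gamma$ is satisfiable in $\G_d$ and in $\G_d^-$.
\end{lemma}

\begin{proof}
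Take a continuous map $H$ from $\{t\in\mathbb R_{\ge0}^3:t_1+t_2+t_3=1\}$ to $|\Gamma|$ that equals $*$ on the sides $t_1=0$ and $t_2=0$, and traverses $\gamma$ on the side $t_3=0$, passing $\gamma_k$ at $t_1=k/m$ and moving linearly in between. Let $N>m$ be large. We label each $y\in\omega^3$ with $y_1+y_2+y_3=N$ as follows. Put $S=\{j:y_j=0\}$ and $c=y_1-y_2\bmod3$. If $y_3=0$, let $k$ be an integer nearest to $my_1/N$ and put $g=\gamma_k$. Otherwise put $k=0$, and let $g$ be a vertex with the largest barycentric coordinate at $H(y/N)$.

In both cases the coordinate of $g$ at $H(y/N)$ is at least $1/\nu$, where $\nu\ge2$ is the number of vertices of $\Gamma$. By uniform continuity, for large $N$ it remains positive at the neighbouring lattice points. So neighbours receive adjacent vertices. It follows that whenever $z_1+z_2+z_3=N-1$, the labels of $z+e_1,z+e_2,z+e_3$ form a triangle; they are distinct because of $c$.

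Put $u=(N+1,\dots,N+1)$. Make $\pv v_j$ true at the points $x\le u$ with $x_j=u_j$. Make $\pv p_\ell$ true at the points $u-(y,0,\dots,0)$ where $y$ has label $\ell$. Below $u$, the formula $\pv V$ holds only at $u$, and (A1)--(A3) are immediate. A point that sees two labels sees some $u-(z,0,\dots,0)$ with $z_1+z_2+z_3=N-1$, which gives (A4). So $u\mo\mvf_\gamma$, whether or not the zero vector is present.
\end{proof}

\begin{lemma}
If $\mvf_\gamma$ is satisfiable in $\G_d$ or $\G_d^-$, then $\gamma$ is contractible.
\end{lemma}

\begin{proof}
Below a point satisfying $\mvf_\gamma$, choose a $\le$-minimal $u$ satisfying $\pv V$. By (A1), for each $j$ some point $u-e_i$ satisfies all $\Di\pv v_h$ with $h\ne j$. By minimality it does not satisfy $\Di\pv v_j$, so different $j$ give different $i$. Permuting coordinates, we may assume that $i=j$. Consequently, $x\le u$ and $x\mo\Di\pv v_j$ imply $x_j=u_j$.

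For $y\in\omega^3$, let $T(y)$ be the set of $\ell$ such that $u-(y,0,\dots,0)$ is a point of the frame satisfying $\Di\pv p_\ell$. By (A3), every point below $u$ that sees a label has this form, and
\begin{equation}\label{eq:side}
\ell\in T(y)\text{ and }j\in S_\ell\quad\text{imply}\quad y_j=0.
\end{equation}
The set $T(y)$ decreases as $y$ grows, so $I=\{y:T(y)\ne\emptyset\}$ is a finite downward closed set. Call $y\in I$ \emph{plain} if $T(y)$ is a singleton $\{\ell(y)\}$, and \emph{mixed} otherwise. Comparable plain points have the same label. We need four observations.

\smallskip
(i) \emph{If $z$ is a maximal mixed point, then $z+e_1,z+e_2,z+e_3$ are plain and their labels form a triangle.} By (A4) and maximality, $T(z)$ is a triangle. By (A3), no $\pv p_\ell$ is true at the point corresponding to $z$. So $T(z)=\bigcup_iT(z+e_i)$, and each of these three sets has at most one element.

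\smallskip
(ii) \emph{If $y\in I$ and $y+e_i\notin I$ for some $i$, then $y$ is plain.} Otherwise take a maximal mixed $z\ge y$. By (i), $z+e_i\in I$, whence $y+e_i\in I$.

\smallskip
(iii) \emph{Let $\{i,j,h\}=\{1,2,3\}$. If $w+e_i$ and $w+e_j$ are plain, with labels $\ell$ and $\ell'$, then these labels are compatible, and $h\in S_\ell$ iff $h\in S_{\ell'}$.} We may assume $\ell\ne\ell'$, so $w$ is mixed. Take a maximal mixed $z\ge w$. By (i), $\ell=\ell(z+e_i)$, $\ell'=\ell(z+e_j)$, and $\ell''=\ell(z+e_h)$ form a triangle. By (\ref{eq:side}), $h\notin S_{\ell''}$, and the claim follows.

\smallskip
(iv) \emph{If $y$ is plain and $y_h=0$, then $h\in S_{\ell(y)}$.} The part of $I$ in the plane $y_h=0$ is a Young diagram. Its \emph{rim} consists of its points $y$ with $y+e_i\notin I$ or $y+e_j\notin I$. They are plain by (ii). When the rim is traversed from one axis to the other, consecutive points either differ by a unit vector or have the form $w+e_i$, $w+e_j$. By (iii), consecutive labels are compatible, and $h\in S_\ell$ for all or for none of the labels on the rim. Every plain point in the plane lies below a rim point and shares its label. By (A2), (A3), and (\ref{eq:side}), some plain point in the plane has $h\in S_{\ell(y)}$. This proves (iv).

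\smallskip
Let $J=\{y\in I:y_3=0\}$. Join two points of $J$ if they differ by $e_1$, $e_2$, or $e_1-e_2$, and let $K$ be the clique complex of this graph. It is contractible: the link of a maximal nonzero point is a nonempty path, so such points can be removed one at a time.

For $y\in J$, let $\eta(y)$ be the largest $r$ with $y+re_3\in I$, and put $\hat y=y+\eta(y)e_3$. This point is plain by (ii). We claim that joined points $y,y'$ have compatible labels $\ell(\hat y),\ell(\hat y')$.

First let $y'=y+e_i$, so that $r=\eta(y')\le\eta(y)$. If equality holds, then $\hat y$ and $\hat y'$ are comparable and the labels coincide. Otherwise put $w=y+re_3$. Then $w+e_i=\hat y'$, while $w+e_3$ is plain by (ii) and has label $\ell(\hat y)$. Apply (iii).

Next let $y=w+e_1$ and $y'=w+e_2$; by symmetry assume $r=\eta(y')\le\eta(y)$. Put $y''=w+e_1+e_2$. If $y''+re_3\in I$, then $\eta(y'')=r$ and $\ell(\hat y'')=\ell(\hat y')$, so the first case applies to $y,y''$. Otherwise $y+re_3$ is plain by (ii) and has label $\ell(\hat y)$. Apply (iii) to $w+re_3$. The claim is proved.

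Thus $y\mapsto g_{\ell(\hat y)}$ is a simplicial map from $K$ to $|\Gamma|$. Consider the loop in $K$ that runs from the origin along the line $y_1=0$, then along the rim, and back along the line $y_2=0$. By (iv), both lines are mapped to $*$. A rim point $y$ is plain, so $\ell(\hat y)=\ell(y)$, and by (iv) it is mapped to $\gamma_{k_{\ell(y)}}$. Along the rim, $k_{\ell(y)}$ changes by at most one at each step. By (iv) and the definition of labels, it starts at $0$ and ends at $m$. The image of our loop is therefore homotopic to $\gamma$. Since $K$ is contractible, so is $\gamma$.
\end{proof}

The two lemmas complete the proof of Theorem~\ref{thm:three}.
\end{proof}

\section{Signatures without constants}\label{sec:noconst}

In this section $\Omega$ has no constants and no functional symbols of arity $\ge2$. It contains a unary functional symbol, or a predicate of arity $\ge2$, or infinitely many predicates. We identify submodels with their universes. They are closed under nonempty intersections and, since all functions are unary, under unions.

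Call a family of nonempty subsets of a directed graph \emph{invariant} if it is closed under isomorphisms between induced subgraphs. Loops are allowed.

\begin{lemma}\label{lem:real}
For every finite nonempty directed graph $(X,R)$ there are a model $\A$ of $\Omega$ and an isomorphism of $(\mathcal P(X)\setminus\{\emptyset\},\supseteq)$ onto $\Sub(\A)$ that takes invariant families to definable sets.
\end{lemma}

\begin{proof}
If $\Omega$ has a unary function, replace the elements of $X$ by cycles of pairwise different lengths. Otherwise, if there is a predicate of arity $\ge2$, use it to represent $R$ on $X$. In the remaining case, give each element of $X$ its own unary predicate. Let all other functions be identities and all other predicates empty. The model is finite, and isomorphic submodels come from isomorphic induced subgraphs.
\end{proof}

\paragraph{Undecidability}
A \emph{domino system} is a finite set $T$ with binary relations $H_1,H_2$. A \emph{tiling} is a map $t:\Z^2\to T$ with $(t(x),t(x+e_i))\in H_i$ for all $x$ and $i$. It is \emph{periodic} if it factors through some $\Z_n^2$. By the Gurevich--Koryakov theorem \cite{GK} (see also \cite[Section 3.1]{BGG}), the systems with a periodic tiling are recursively inseparable from those with no tiling.

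The idea of building a tiling by requiring a labelled subset inside the union of two labelled sets comes from the work on Medvedev's logic \cite{AK,Paw}. Those results do not apply directly here. There may be no minimal submodels, and valuations must respect isomorphism, whereas one binary relation has only two types of one-element models. We deal with the first difficulty by repeated shrinking, and with the second by colouring submodels relative to a base.

\begin{theorem}\label{thm:undec}
For every $L$, the logic $\MTh^L(\Omega)$ is undecidable.
\end{theorem}

\begin{proof}
Fix a domino system. A \emph{colour} is a pair $c=(t,\pi)\in T\times\Z_3^2$, and $\pi$ is its \emph{place}. Write $(t,\pi)\to_i(t',\pi')$ if $(t,t')\in H_i$ and $\pi'=\pi+e_i$. Take variables $\pv b,\pv w,\pv q,\pv r,\pv s$, and $\pv p_c$ for each colour $c$. Put
\[
\pv P_\pi=\Di\pv b\wedge\Di\pv q\wedge\bigwedge\{\neg\Di\pv p_c:\text{the place of $c$ is not }\pi\}.
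\]
If $c\to_ic'$ for some $i$, put
\[
\pv E(c,c')=\Di\pv p_c\wedge\Di\pv p_{c'}\wedge\Box(\Di\pv p_c\wedge\Di\pv p_{c'}\to\pv s),
\]
and otherwise put $\pv E(c,c')=\bot$. Let $\mvf$ be $\Di\pv b\wedge\Di\pv r\wedge\Box\mpsi$, where $\mpsi$ is the conjunction of all formulas
\begin{align}
&(\pv b\to\Box\neg\pv w)\wedge(\pv q\vee\pv r\to\Box\pv w),\tag{B1}\\
&\textstyle\Di\pv b\wedge\Di\Box\pv w\leftrightarrow\bigvee_c\Di\pv p_c,\tag{B2}\\
&\pv p_c\to\neg\Di\pv p_{c'}\qquad(c\ne c'),\tag{B3}\\
&\Di\pv b\wedge\Di\pv r\to\Di\pv P_\pi,\tag{B4}\\
&\textstyle\Di\pv p_c\wedge\Di\pv P_{\pi+e_i}\to\bigvee_{c':\,c\to_ic'}\Di\pv E(c,c')\qquad(c\text{ of place }\pi),\tag{B5}\\
&\pv Q\to\Di\bigl(\pv Q\wedge(\Di\pv E(c_0,c_1)\wedge\Di\pv E(c_0,c_2)\wedge\Di\pv E(c_1,c_3)\to\Di\pv E(c_2,c_3))\bigr).\tag{B6}
\end{align}
In (B6) the colours satisfy $c_0\to_1c_1$, $c_0\to_2c_2$, $c_1\to_2c_3$, and $\pv Q$ is $\bigwedge_{j<4}\Di\pv p_{c_j}$.

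\begin{lemma}
If there is a periodic tiling, then $\neg\mvf\notin\MTh^L(\Omega)$.
\end{lemma}

\begin{proof}
Let $t$ be a tiling of $\Z_n^2$, where $3$ divides $n$. Give $x\in\Z_n^2$ the colour $(t(x),x\bmod3)$. Let $X$ be the disjoint union of $\Z_n^2$ and $Y=\{y_c:c\text{ is a colour}\}$. The relation $R$ consists of a reflexive linear order on $Y$, the pairs $(x,x+e_i)$, and the pairs $(y_c,x)$ with $x$ of colour $c$. Make the variables true at the following nonempty sets:
\begin{itemize}
\item $\pv b$ at $Y$, and $\pv r$ at $\Z_n^2$;
\item $\pv w$ at all subsets of $\Z_n^2$, and $\pv q$ at those of size $n^2/9$;
\item $\pv p_c$ at the sets $Y\cup\{x\}$ with $x$ of colour $c$, and $\pv s$ at the sets $Y\cup\{x,x+e_i\}$.
\end{itemize}
The elements of $Y$ are exactly those with loops, and an isomorphism between sets including $Y$ fixes $Y$ pointwise. So this valuation is invariant.

Formulas (B1)--(B3) hold everywhere. The formula $\pv P_\pi$ holds just at the union of $Y$ with the set of all points of place $\pi$. If $c\to_ic'$, then $\pv E(c,c')$ holds just at the sets $Y\cup\{x,x+e_i\}$ with $x$ of colour $c$ and $x+e_i$ of colour $c'$. This gives (B4) and (B5). For (B6), pass to a subset consisting of $Y$ and one point of each of the four colours. If it satisfies the three premises, these points are $x$, $x+e_1$, $x+e_2$, $x+e_1+e_2$, and the conclusion holds since $t$ is a tiling. Thus $X\mo\mvf$, and Lemma~\ref{lem:real} applies.
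\end{proof}

\begin{lemma}
If $\mvf$ is satisfiable in some $\Sub(\A)$, under any valuation, then there is a tiling.
\end{lemma}

\begin{proof}
We may assume that $\A\mo\mvf$. Call a submodel \emph{white} if it satisfies $\Box\pv w$, and a \emph{base} if it satisfies $\Di\pv b\wedge\Box\neg\pv w$. Bases are disjoint from white submodels, since their intersection would be a submodel. By (B1), there are a base and a white submodel $U_0\mo\pv r$. For a base $Y$ and a white $W$, put $\col(Y,W)=\{c:Y\cup W\mo\Di\pv p_c\}$. This set is nonempty by (B2), and it can only decrease when $Y$ or $W$ does.

Let $Y$ be a base, let $W_1,\dots,W_l$ be white, and let $Z\subseteq Y\cup W_1\cup\dots\cup W_l$ be a submodel. If $Z\mo\Di\pv b$, then $Z\cap Y$ is a base, because a submodel satisfying $\pv b$ misses every $W_j$. Moreover:
\begin{equation}\label{eq:ret}
\text{if $Z\mo\Di\pv p_c$, then $Z\cap Y$ is a base and $Z$ meets some $W_j$ with $c\in\col(Y,W_j)$.}
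\end{equation}
Indeed, take $Z'\subseteq Z$ satisfying $\pv p_c$. By (B2), $Z'\cap Y$ is a base and $Z'$ has a white submodel. The latter misses $Y$, so $Z'$ meets some $W_j$. By (B3), the nonempty set $\col(Z'\cap Y,Z'\cap W_j)$ is $\{c\}$. This proves (\ref{eq:ret}).

A \emph{diagram} consists of a base $Y$ and white submodels $W_x$, for finitely many $x\in\Z^2$, such that $\col(Y,W_x)=\{c_x\}$ and $c_x$ has place $x\bmod3$. Points $x$ and $x'=x+e_i$ are \emph{linked} if $Y\cup W_x\cup W_{x'}\mo\pv E(c_x,c_{x'})$; this implies $c_x\to_ic_{x'}$. To \emph{shrink} a diagram is to replace $Y$ by a smaller base and the $W_x$ by submodels. Shrinking preserves the colours $c_x$. By the form of $\pv E$, it also preserves links. We use three operations, each of which may shrink the diagram.

\smallskip
\emph{Finding a given place $\pi$.} By (B4), some $Z\subseteq Y\cup U_0$ satisfies $\pv P_\pi$. Replace $Y$ by $Z\cap Y$, and take $U\subseteq Z$ satisfying $\pv q$. Then $U$ is white and $Y\cup U\mo\pv P_\pi$. For $\pi=0$ this lets us start a diagram: take $Z'\subseteq Y\cup U$ satisfying some $\pv p_c$, and use the base $Z'\cap Y$ and $W_0=Z'\cap U$.

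\smallskip
\emph{Adding a point $x'=x+e_i$ linked to $x$.} Obtain $U$ as above for the place of $x'$. By (B5), some $Z\subseteq Y\cup W_x\cup U$ satisfies $\pv E(c_x,c')$ with $c_x\to_ic'$. Take $Z'\subseteq Z$ satisfying $\pv p_{c'}$. The colour $c_x$ is not in $\col(Y,U)$, and $c'\ne c_x$. So by (\ref{eq:ret}), $Z$ meets $W_x$, $Z'$ meets $U$, and $Z'\cap Y$ is a base. Replace $Y$ by $Z'\cap Y$ and $W_x$ by $Z\cap W_x$, and put $W_{x'}=Z'\cap U$. By (B3), the new point has the single colour $c'$. The union of these three sets lies in $Z$ and sees both colours, so $x$ and $x'$ are linked.

\smallskip
\emph{Closing a square.} Let $x_0=x$, $x_1=x+e_1$, $x_2=x+e_2$, $x_3=x+e_1+e_2$ belong to the diagram, with links $x_0x_1$, $x_0x_2$, $x_1x_3$. Their colours are distinct. Apply (B6) to $Y\cup\bigcup_jW_{x_j}$, obtaining a submodel $Z$. By (\ref{eq:ret}), we can shrink $Y$ and the four $W_{x_j}$ to their intersections with $Z$. The three links survive, so $Z$ satisfies the three premises in (B6). Hence some $Z'\subseteq Z$ satisfies $\pv E(c_{x_2},c_{x_3})$. By (\ref{eq:ret}) again, we can shrink $Y,W_{x_2},W_{x_3}$ to their intersections with $Z'$. Now $x_2$ and $x_3$ are linked.

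\smallskip
To fill an $n\times n$ square, build its bottom row by adding points. Build each further row by adding a point above every point of the previous row and closing the squares. All neighbours are then linked, so the colours give a tiling of the square. By compactness, the plane has a tiling.
\end{proof}

So $\neg\mvf\in\MTh^L(\Omega)$ if there is no tiling, and $\neg\mvf\notin\MTh^L(\Omega)$ if there is a periodic one. The Gurevich--Koryakov theorem completes the proof of Theorem~\ref{thm:undec}.
\end{proof}

\paragraph{Finite axiomatizability}
The next proof adapts the layered frames used for Medvedev's logic by Maksimova, Skvortsov, and Shehtman \cite{MSS,Sh}.

\begin{theorem}\label{thm:nfa}
For every $L$, the logic $\MTh^L(\Omega)$ is not finitely axiomatizable.
\end{theorem}

\begin{proof}
For $s\ge2$ put $m=2^{s+1}$. The poset $\F_s$ has layers $1,\dots,s+2$, and each point sees itself and all layers with smaller numbers. Layers $1,\dots,s$ have two points each, layer $s+1$ has $2^m$ points, and layer $s+2$ is the root. For $1\le i<s$, obtain $\F_{s,i}$ by inserting a one-point layer between layers $i$ and $i+1$.

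\smallskip
\emph{The frame $\F_s$ does not validate $\MTh^L(\Omega)$.} By the property of Jankov--Fine formulas, it suffices to rule out a p-morphism $h$ of any $\Sub(\A)$ onto $\F_s$. Say that a tuple of submodels $(W_j)$ \emph{forces} $x$ if $h(\bigcup_jW_j')=x$ for all submodels $W_j'\subseteq W_j$. Every $B$ with $h(B)$ in layer $i$ includes a tuple of length $2^{i-1}$ forcing $h(B)$. For $i=1$, take $B$ itself. For the induction step, concatenate tuples inside $B$ forcing two different points of layer $i-1$. This works because $h(B)$ is the only point seen by $h(B)$ that sees both of them.

So some tuple $(W_1,\dots,W_m)$ forces the root. As $h$ is monotone and $\F_s$ is a finite poset, after finitely many shrinkings each nonempty subtuple forces some point. Every submodel $Z$ of $W=\bigcup_jW_j$ is the union of the nonempty sets $Z\cap W_j$. Thus $h$ takes fewer than $2^m$ values on submodels of $W$. But $h(W)$ is the root, so it takes all values, a contradiction.

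\smallskip
\emph{Each $\F_{s,i}$ validates $\MTh^L(\Omega)$.} Let $\F$ be the part of $\F_{s,i}$ from the root to the inserted point. Let $n$ be its size, and take the map $f$ of (\ref{eq:f}) with $k=1$. Let $X$ be a sequence of $i+1$ blocks, alternately red and blue. The first $i$ blocks are singletons, and the last is the disjoint union of sets $Z_j$ of size $j+2$, $j<n$.

Read a nonempty $B\subseteq X$ as a word in the two colours, and let $l$ be the number of its maximal one-colour segments. If $l\le i$, send $B$ to the first or second point of layer $l$ according to its first colour. If $l=i+1$, send $B$ to $f(\{j:Z_j\subseteq B\},0)$. A subset of $B$ has either fewer segments, or as many segments and the same first colour. Every smaller positive number of segments occurs with both first colours. Deleting one element from each of several $Z_j\subseteq B$ does not change $l$. Together with (\ref{eq:f}), this shows that we have a p-morphism onto $\F_{s,i}$.

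Let $R$ put loops on the red points, order the pairs of differently coloured points as in $X$, and put a directed cycle on each $Z_j$. The fibres of the p-morphism are then invariant, and Lemma~\ref{lem:real} applies.

\smallskip
Now suppose that a formula $\mvf$ with $r$ subformulas axiomatizes $\MTh^L(\Omega)$, and take $s=r+2$. Some valuation refutes $\mvf$ in $\F_s$. Let $D_i$ be the set of subformulas true somewhere in layers $1,\dots,i$. Then $D_i=D_{i+1}$ for some $i<s$. Give the inserted point of $\F_{s,i}$ the same values of variables as a point $a$ of layer $i+1$. By induction on subformulas, it agrees with $a$, and the old points keep their truth values. So $\mvf$ is refuted in $\F_{s,i}$, a contradiction.
\end{proof}

\section{The classification}\label{sec:class}

\begin{theorem}\label{thm:main}
For every signature $\Omega$ and language $L$, the logic $\MTh^L(\Omega)$ is as stated in Table~\ref{tab}. In particular, it is $\Sf$ iff $\Omega$ has a functional symbol of arity $\ge2$ and no constants. If $L$ is finitary, then $\MTh^L(\Omega)$ is decidable iff one of the following holds:
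\begin{enumerate}
\item $\Omega$ has a functional symbol of arity $\ge2$;
\item $\Omega$ has a constant, together with a functional symbol, a predicate of arity $\ge2$, or infinitely many predicates;
\item apart from constants, $\Omega$ is empty or consists of one unary predicate.
\end{enumerate}
In all other cases the logic is neither decidable nor finitely axiomatizable.
\end{theorem}

\begin{proof}
Row 1 is Theorem~\ref{thm:SS}. Rows 2 and 3 are given by Theorems~\ref{thm:undec} and~\ref{thm:nfa} when there are no constants, and by Theorem~\ref{thm:const} and Proposition~\ref{prop:inf} otherwise. By Proposition~\ref{prop:grid}, rows 4, 5, and 6 are the logics of grids of dimension $d\ge4$, $d=2$, and $d=1$. Apply Theorems~\ref{thm:three} and~\ref{thm:two}, and note that a finitely axiomatizable logic is recursively enumerable. Finally, the logics in row 5 include $\Grz$, and so differ from $\Sf$.
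\end{proof}

\begin{remark}
We have not determined whether the two decidable logics in row 5 are finitely axiomatizable. In row 3 with constants, for a language that is neither finitary nor an extension of $L_{\omega_1,\omega}$, we have only the bounds of Proposition~\ref{prop:inf}. Of the three classes of algebras mentioned in the Introduction, Theorem~\ref{thm:groups} settles groups and monoids; the case of semigroups remains open.
\end{remark}

\end{document}
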